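# A Short Construction of Weak Solutions for a non-Newtonian Stokes-Transport System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of global solutions for the power-law Stokes-Transport system of Cobb and Lacour. It uses one explicit time-stepping scheme, one estimate on trajectories, and lower semicontinuity. Their existence theorem needs two small corrections. We prove the corrected statement, critical exponents included, when $p=2$, when the viscosity is bounded below, and whenever smooth fields are dense in the energy space. This falls short of the range they announce. However, their proof uses this density without verifying it, and we give an example in which both the density and their key continuity proposition fail. In the remaining range, we obtain solutions in a relaxed sense.

## 1. Introduction

This article is concerned with global weak solutions of the system

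$$
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=0,\\
-\operatorname{div}\big(\nu(\rho)|Du|^{p-2}Du\big)+\nabla\pi=\rho g,\\
\operatorname{div}u=0,
\end{cases}\tag{1}
$$

on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, with $\rho(0)=\rho_0$ and $\int u=0$. Here $Du$ is the symmetric part of $\nabla u$, the vector $g$ is constant, $p>1$, and the function $\nu\geq 0$ may vanish at the origin.

### 1.1 Physical Background

System (1) models particles that settle under gravity in a slow viscous flow. The fluid is shear-thinning if $p<2$ and shear-thickening if $p>2$. On the torus, the mean force $g\int\rho$ has to be balanced by a hydrostatic pressure, which is linear in $x$.

### 1.2 Overview of Previous Results

#### 1.2.1 Stokes-Transport Equations

The Newtonian system was derived by Höfer [H] and Mecherbet [M]. Inversi [I] constructed Lagrangian solutions for it from compactness of flows, following Crippa and De Lellis [CD]. Our Section 5 uses the logarithmic estimate of [CD], which we prove in the form needed.

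System (1) was introduced by Cobb and Lacour [CL], whose existence proof is the only one we know. It combines two layers of approximation, Besov product estimates, DiPerna-Lions renormalization and Minty's trick. We take the functional $A_\rho$ and the weighted Hölder inequality of Section 3 from their work.

#### 1.2.2 Degenerate Weights

Smooth functions need not be dense in a weighted Sobolev space, see Zhikov [Z] and Balci, Diening and Surnachev [BDS]. Our counterexample is a divergence-free version of Zhikov's checkerboard. For scalar functions, Zhikov and Surnachev [ZS] obtain density from conditions on high powers of the weight. Theorem 2(i) below is a criterion of that type.

### 1.3 Main Result

#### 1.3.1 Principal Difficulties

One has to pass to the limit in two nonlinear terms, $\nu(\rho)$ and $|Du|^{p-2}Du$. In [CL], the second is handled by Proposition 8, which asserts that the inverse Stokes map is weakly continuous. Its proof establishes an inequality for smooth fields $\phi$ and then takes $\phi=u+\lambda\psi$. This requires $u$ to be a limit of smooth fields in the weighted energy norm.

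The hypotheses of [CL] do not guarantee such an approximation, and Section 7.1 shows that the proposition is false. We therefore keep track of this density property explicitly.

#### 1.3.2 Statement of the Main Result

**Theorem 1.** *Let $d\ge2$, $p\in\,]1,\infty[$, $q\in\,]1,2[$, $\gamma>0$ and $\sigma\in[1,\infty]$ satisfy*

$$
\frac1\beta+\frac1q-\frac1d\le1,\qquad\text{where}\quad\frac1\beta:=\frac1p\Big(1+\frac\gamma\sigma\Big).\tag{2}
$$

*Let $\nu$ be bounded, continuous on $\mathbb R\setminus\{0\}$, and such that, for some $\nu_*>0$,*

$$
\nu(r)\ge\nu_*\min\{1,|r|\}^\gamma\qquad\text{for all }r\in\mathbb R.\tag{3}
$$

*Let $\rho_0\in L^q$ with $1/\rho_0\in L^\sigma$. Then there exist $\rho\in C(\mathbb R_+;L^q)$ and a divergence-free, mean-free field $u\in L^\infty(W^{1,\beta})\subset L^\infty(L^{q'})$ which solve the transport equation with datum $\rho_0$ and satisfy $\nu(\rho)|Du|^p\in L^\infty(L^1)$. Every $\rho(t)$ has the same distribution as $\rho_0$, so $\|\rho(t)\|_{r}=\|\rho_0\|_{r}$ for all $t\geq0$ and $r\in[1,\infty]$.*

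*The pair $(\rho,u)$ is a weak solution of (1) in each of the following cases:*

- *(a) $p=2$;*
- *(b) $\nu(\rho_0)$ has a positive lower bound, as happens if $\sigma=\infty$ or $\inf\nu>0$;*
- *(c) for almost every $t$, smooth fields are dense in the energy space $Y_{\rho(t)}$ of Section 3.*

Condition (2) covers both the sub-critical and critical cases of [CL, Theorem 2]. We need neither Hölder continuity of $\nu$ nor the restriction $q\ge 2d/(d+2)$. The two corrections to their statement are explained in Remark 4. Condition (c) is the property used implicitly in their proof.

For degenerate viscosities and $p\ne2$, we also prove the following.

**Theorem 2.** *Consider the pair $(\rho,u)$ constructed for Theorem 1.*

- *(i) If $\exp\big(c\,\nu(\rho_0)^{-1/p}\big)\in L^1$ for some $c>0$, then (c) holds, so $(\rho,u)$ is a weak solution.*
- *(ii) With no additional assumption, for almost every $t$, the field $u(t)$ lies in the closed convex hull in $L^\beta$ of the finite energy weak solutions of the Stokes system with density $\rho(t)$.*

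We do not prove that a weak solution exists for all data when $p\neq2$, $\sigma<\infty$ and $\nu$ degenerates. In view of Section 7.1, the argument of [CL] does not establish this either, and we do not know whether it is true.

#### 1.3.3 Overview of the Proof

At each time step, we choose a smooth field that almost minimizes the Stokes energy, and we move the density along its flow. No equation has to be solved except an ODE with smooth coefficients. The datum is not regularized, so every approximate density is a rearrangement of $\rho_0$. This gives the uniform bounds and the conservation of norms at once.

An estimate on the separation of trajectories then gives strong compactness of the densities. Finally, the minimizing property passes to the limit by lower semicontinuity.

The proof of Theorem 1 occupies Sections 3 to 6 and is independent of Section 7.

### Notation

Integrals are over $\mathbb T^d$ unless specified. We write $\|\cdot\|_r$ for the $L^r$ norm, $r'$ for the conjugate exponent, and $L^\infty(X)$ for $L^\infty(\mathbb R_+;X)$. The space of divergence-free, mean-free fields in $W^{1,r}$ is $V^r$. Its smooth elements form a space $\mathcal V$, which is dense in $V^r$ by mollification. The standard facts (A1)–(A5) are stated in the Appendix.

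## 2. Definition of Weak Solutions

**Definition 3.** Let $\rho\in L^\infty(L^q)$, and let $u\in L^\infty(L^{q'})$ be divergence-free and mean-free, with $\nu(\rho)|Du|^{p-1}\in L^1_{\rm loc}$. The pair is a *weak solution* of (1) if the following two conditions hold.

(i) For almost every $t$ and all $\phi\in\mathcal V$,

$$
\int\nu(\rho)|Du|^{p-2}Du:D\phi=\int\rho g\cdot\phi.\tag{4}
$$

(ii) For all $\psi\in C_c^\infty([0,\infty[\,\times\mathbb T^d)$,

$$
\int_0^\infty\!\!\int\rho\,(\partial_t\psi+u\cdot\nabla\psi)+\int\rho_0\psi(0)=0.\tag{5}
$$

**Remark 4.** Read literally, [CL, Theorem 2] fails for two elementary reasons.

First, [CL] allows constant test fields in (4). Together with conservation of mass, this forces $g\int\rho_0=0$, which excludes $\rho_0\equiv1$ when $g\neq0$. We use mean-free test fields, which amounts to allowing the hydrostatic pressure. When $g\int\rho_0=0$, constant fields may be included and nothing changes.

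Second, [CL] bounds $\nu$ from below only on $[0,1]$, although the proof uses a bound at all values of $\rho$. Take $d=p=2$, $q=3/2$, $\gamma=1$, $\sigma=\infty$, $g=e_2$ and

$$
\nu(r)=\max\big\{0,\,1-\big||r|-1\big|\big\},\qquad\rho_0=2\operatorname{sign}\sin(2\pi x_1).
$$

Conservation of the $L^1$ and $L^\infty$ norms would give $|\rho|=2$, hence $\nu(\rho)=0$. Then (4) gives $\partial_1\rho(t)=0$ for almost every $t$, and (5) gives $\partial_1\rho_0=0$, which is false. This is why we assume (3) on all of $\mathbb R$.

## 3. *A Priori* Estimates

By (2), we have $1/\beta\le1/q'+1/d<1$. Hence $1<\beta\le p$, and the Sobolev embedding $W^{1,\beta}\subset L^{q'}$ holds.

Let $\mathcal R$ be the set of functions with the same distribution as $\rho_0$. It is closed in $L^q$, and its elements are nonzero almost everywhere. For $\rho\in\mathcal R$, set

$$
\|v\|_{Y_\rho}^p=\int\nu(\rho)|Dv|^p,\qquad Y_\rho=\{v\in V^\beta:\|v\|_{Y_\rho}<\infty\},\qquad A_\rho(v)=\frac1p\|v\|_{Y_\rho}^p-\int\rho g\cdot v.
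$$

The function $\lambda\mapsto A_\rho(v+\lambda\phi)$ is convex and differentiable. Therefore $v\in Y_\rho$ solves (4) if and only if

$$
A_\rho(v+\phi)\ge A_\rho(v)\qquad\text{for all }\phi\in\mathcal V.\tag{6}
$$

**Proposition 5.** *There is a constant $C$ such that, for all $\rho\in\mathcal R$ and $v\in Y_\rho$,*

$$
\|v\|_{q'}+\|v\|_{W^{1,\beta}}\le C\|v\|_{Y_\rho}\qquad\text{and}\qquad A_\rho(v)\ge\frac1{2p}\|v\|_{Y_\rho}^p-C.
$$

*Proof.* By (3), we have $\nu(\rho)^{-1/p}\le C(1+|\rho|^{-\gamma/p})$, which is bounded in $L^{\sigma p/\gamma}$ uniformly on $\mathcal R$. Hölder's inequality gives

$$
\|Dv\|_\beta\le\|\nu(\rho)^{-1/p}\|_{\sigma p/\gamma}\,\|v\|_{Y_\rho}\le C\|v\|_{Y_\rho}.
$$

Korn's inequality (A1) and the Sobolev embedding yield the first estimate. The second follows from $|\int\rho g\cdot v|\le|g|\|\rho_0\|_q\|v\|_{q'}$ and Young's inequality. ∎

## 4. Approximate Solutions

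Fix $n\ge1$, and set $t_k=k/n$ and $\rho_n(0)=\rho_0$. Suppose that $\rho_n(t_k)\in\mathcal R$ is known. Since $A_{\rho_n(t_k)}$ is bounded below, we may choose $v_k\in\mathcal V$ at which it is within $1/n$ of its infimum over $\mathcal V$. Put $u_n=v_k$ on $[t_k,t_{k+1}[$, and transport $\rho_n(t_k)$ along the flow of $v_k$ until time $t_{k+1}$. This flow preserves the Lebesgue measure, so $\rho_n$ stays in $\mathcal R$ and the construction continues for all times.

Writing $\bar\rho_n(t)=\rho_n(\lfloor nt\rfloor/n)$, we have

$$
A_{\bar\rho_n(t)}(u_n(t))\le A_{\bar\rho_n(t)}(\phi)+\frac1n\qquad\text{for all }t\ge0,\ \phi\in\mathcal V.\tag{7}
$$

The choice $\phi=0$ and Proposition 5 give, uniformly in $n$ and $t$,

$$
\int\nu(\bar\rho_n)|Du_n|^p+\|u_n\|_{W^{1,\beta}}+\|u_n\|_{q'}\le C.\tag{8}
$$

Let $X_n(s,t,x)$ be the position at time $s$ of the trajectory of $u_n$ that passes through $x$ at time $t$. Then $\rho_n(t,x)=\rho_0(X_n(0,t,x))$. For smooth $\psi$, we differentiate the identity $\int\rho_n(t)\psi(t)=\int\rho_0(x)\psi(t,X_n(t,0,x))\,dx$ in time and obtain

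$$
\int\rho_n(t)\psi(t)-\int\rho_0\psi(0)=\int_0^t\!\!\int\rho_n(\partial_t\psi+u_n\cdot\nabla\psi).\tag{9}
$$

## 5. Strong Convergence of the Densities

**Proposition 6.** *For every $T>0$, the sequence $(\rho_n)$ is relatively compact in $C([0,T];L^q)$.*

*Proof.* **STEP 1: separation of trajectories.** Lift the flow to $\mathbb R^d$. Fix $t\le T$ and $0<|z|<1$, and set

$$
\delta(s,x)=|X_n(s,t,x+z)-X_n(s,t,x)|.
$$

This function is positive and periodic in $x$, and $\delta(t,x)=|z|$. Let $m_n(s,\cdot)$ be the maximal function of $|\nabla u_n(s)|$. By (A2),

$$
|\partial_s\log\delta(s,x)|\le C\,m_n\big(s,X_n(s,t,x+z)\big)+C\,m_n\big(s,X_n(s,t,x)\big).
$$

We integrate in $s$ and $x$. Since the flow preserves the measure and $\beta>1$, (A2) and (8) give

$$
\int\Big|\log\frac{\delta(0,x)}{|z|}\Big|\,dx\le C\int_0^T\|m_n(s)\|_\beta\,ds\le CT.
$$

Hence $\delta(0,x)\le|z|^{1/2}$ outside a set of measure at most $CT/|\log|z||$.

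**STEP 2: compactness.** For any smooth function $f$, comparing $\rho_n(t)$ with $f(X_n(0,t,\cdot))$ now gives

$$
\|\rho_n(t,\cdot+z)-\rho_n(t)\|_q\le2\|\rho_0-f\|_q+\|\nabla f\|_\infty|z|^{1/2}+2\|f\|_\infty\Big(\frac{CT}{|\log|z||}\Big)^{1/q}.
$$

As $f$ can be arbitrarily close to $\rho_0$, the left side tends to zero with $z$, uniformly in $n$ and $t\le T$. So, for a spatial mollifier $\eta_\varepsilon$,

$$
\sup_n\,\sup_{t\le T}\|\eta_\varepsilon*\rho_n(t)-\rho_n(t)\|_q\longrightarrow0\qquad\text{as }\varepsilon\to0.
$$

For fixed $\varepsilon$, the functions $\eta_\varepsilon*\rho_n$ are bounded and Lipschitz in $(t,x)$, uniformly in $n$. This follows from (9), because $\rho_n$ and $\rho_nu_n$ are bounded in $L^\infty(L^1)$. By Ascoli's theorem, they form a totally bounded subset of $C([0,T];L^q)$. The same is then true of $(\rho_n)$. ∎

## 6. End of the Proof of Theorem 1

After extraction, $\rho_n\to\rho$ in $C([0,T];L^q)$ for every $T$, and $u_n\rightharpoonup u$ weakly-$*$ in $L^\infty(V^\beta)$ and in $L^\infty(L^{q'})$. Since $\mathcal R$ is closed, $\rho(t)\in\mathcal R$ for all $t$. The product $\rho_nu_n$ converges weakly to $\rho u$, so (9) gives (5).

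We turn to the Stokes equation. Fix a bounded time interval $I$, and set $a_n=\nu(\bar\rho_n)$ and $a=\nu(\rho)$. By continuity of $\rho$, we have $\bar\rho_n\to\rho$ in $L^\infty(I;L^q)$. As $\rho\ne0$ almost everywhere, the bounded sequence $(a_n)$ converges to $a$ in measure. Thus $a_n\to a$ and $a_n^{1/p}\to a^{1/p}$ in $L^{\beta'}(I\times\mathbb T^d)$.

It follows that $a_n^{1/p}Du_n\rightharpoonup a^{1/p}Du$ in $L^1(I\times\mathbb T^d)$, and also in $L^p$ by (8). Weak lower semicontinuity of the norm and (7) give, for all $\phi\in\mathcal V$,

$$
\int_IA_\rho(u)\,dt\le\liminf_n\int_IA_{\bar\rho_n}(u_n)\,dt\le\int_IA_\rho(\phi)\,dt.
$$

The interval $I$ is arbitrary and $\mathcal V$ is separable for the $C^1$ norm. Hence, for almost every $t$, we have $u(t)\in Y_{\rho(t)}$ and

$$
A_{\rho(t)}(u(t))\le A_{\rho(t)}(\phi)\qquad\text{for all }\phi\in\mathcal V.\tag{10}
$$

With $\phi=0$, Proposition 5 shows that $\nu(\rho)|Du|^p\in L^\infty(L^1)$. In particular, the stress is locally integrable. It remains to check (6).

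**Case (c).** The functional $A_{\rho(t)}$ is continuous on $Y_{\rho(t)}$. By density, (10) holds for all $\phi\in Y_{\rho(t)}$, and this contains (6).

**Case (b).** The function $\nu(\rho(t))$ has the same lower bound as $\nu(\rho_0)$. So every $v\in Y_{\rho(t)}$ has $Dv\in L^p$, and its mollifications converge to it in $Y_{\rho(t)}$. We are in case (c).

**Case (a).** For $p=2$, we use $u_n+\phi$ as a competitor in (7) and get

$$
\int a_nDu_n:D\phi+A_{\bar\rho_n}(\phi)\ge-\frac1n.
$$

This inequality is affine in $u_n$, so it passes to the limit after integration over $I$. As above, for almost every $t$ and all $\phi\in\mathcal V$, we obtain $\int aDu:D\phi+A_\rho(\phi)\ge0$, which is (6).

Theorem 1 is proved. ∎

## 7. The Stokes System with a Degenerate Viscosity

By Proposition 5, the map $v\mapsto Dv$ identifies $Y_\rho$ with a closed subspace of $L^p(\nu(\rho)dx)$, so $Y_\rho$ is reflexive. Let $H_\rho$ be the closure of $\mathcal V$ in $Y_\rho$. By mollification, it contains every $v\in V^\beta$ with $Dv\in L^p$.

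The functional $A_\rho$ is continuous, coercive and strictly convex. It therefore has one minimizer on $Y_\rho$ and one on $H_\rho$, and both solve (4). The first one defines the inverse Stokes map $\Psi(\rho)$ of [CL].

### 7.1 Discontinuity of the Inverse Stokes Map

Take $d=2$, $p=3$, $q=3/2$, $\gamma=\sigma=1$, $\nu(r)=\min\{1,|r|\}$ and $g=e_2$. Then $\beta=3/2$ and (2) is strict, so these choices are admissible both here and in [CL].

**Proposition 7.** *There is a bounded, mean-free $\rho$ with $1/\rho\in L^1$ such that $\Psi(\rho)\notin H_\rho$. In particular, (4) has two distinct solutions in $Y_\rho$. Moreover, there are mean-free $\rho_n\to\rho$ in $L^\infty$, with $|\rho_n|\ge|\rho|$, such that $\Psi(\rho_n)$ does not converge weakly to $\Psi(\rho)$ in $W^{1,\beta}$.*

*Proof.* Identify $\mathbb T^2$ with $[-\frac12,\frac12[^2$. Let $a(x)=|x|^{3/2}$ on $\{|x_2|\le|x_1|,\ |x|<\frac14\}$, and $a=1$ elsewhere. Write $\Omega_r^\pm=\{\pm x_2>|x_1|,\ |x|<r\}$. For $0<\delta<\frac18$, set

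$$
\rho=\operatorname{sign}(x_2)\,a+\frac{\delta^{-1/3}}{|\Omega_\delta^+|}\big(\mathbf 1_{\Omega_\delta^+}-\mathbf 1_{\Omega_\delta^-}\big).
$$

Then $\rho$ is odd in $x_2$, $\nu(\rho)=a$, and $1/|\rho|\le1/a\in L^1$. The space $Y=Y_\rho$ and the bound $\|v\|_3\le C\|v\|_Y$ depend only on $a$. All constants in the next two paragraphs are independent of $\delta$.

Let $\phi\in\mathcal V$. Since $a=1$ on $\Omega_{1/4}^\pm$, the inequalities of Korn (A1) and Morrey on these two sectors give

$$
|\phi(x)-\phi(0)|\le C|x|^{1/3}\|\phi\|_Y\qquad\text{for }x\in\Omega^\pm_{1/4}.
$$

The averages of $\phi$ over $\Omega_\delta^+$ and $\Omega_\delta^-$ thus differ by at most $C\delta^{1/3}\|\phi\|_Y$. Hence $|\int\rho g\cdot\phi|\le C\|\phi\|_Y$, and so $A_\rho\ge-C_0$ on $H_\rho$.

Next, let $\theta$ be homogeneous of degree zero and smooth away from the origin, with $\theta=1$ on $\Omega^+_{1/4}$ and $\theta=0$ on $\Omega^-_{1/4}$. Let $\chi$ be a smooth cutoff supported in $\{|x|<\frac14\}$ and equal to $1$ on $\{|x|\le\frac18\}$. Set

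$$
w=(-\partial_2,\partial_1)(\chi\theta x_1).
$$

This field is bounded and satisfies $|\nabla w|\le C/|x|$, so $w\in V^{3/2}$. Its gradient is bounded where $a=1$. Thus $a|Dw|^3\le C|x|^{-3/2}$ and $w\in Y$. Since $w=e_2$ on $\Omega^+_\delta$ and $w=0$ on $\Omega^-_\delta$, we have $A_\rho(w)=C_1-\delta^{-1/3}$.

Fix $\delta$ so small that $A_\rho(w)<-C_0$. Then $\Psi(\rho)\notin H_\rho$.

Finally, let $\rho_n=\operatorname{sign}(\rho)\max\{|\rho|,1/n\}$. As $\nu(\rho_n)\ge1/n$, we have $D\Psi(\rho_n)\in L^3$, so $\Psi(\rho_n)\in H_\rho$. As $\nu(\rho_n)\ge a$ and $A_{\rho_n}(\Psi(\rho_n))\le0$, this sequence is bounded in $H_\rho$. By reflexivity, all its weak limit points in $W^{1,\beta}$ lie in $H_\rho$, and so differ from $\Psi(\rho)$. ∎

### 7.2 Proof of Theorem 2

For a symmetric matrix field $Z$, set

$$
LZ=2\Delta^{-1}\mathbb P\operatorname{div}Z,\qquad QZ=Z-DLZ,
$$

where $\mathbb P$ is the Leray projection. By (A3), the operators $L:L^r\to V^r$ and $Q:L^r\to L^r$ are bounded for $1<r<\infty$. The identity $2\operatorname{div}Dh=\Delta h+\nabla\operatorname{div}h$ gives $LDv=v$ for $v\in V^r$. It also gives $QDh=\nabla^2\Delta^{-1}\operatorname{div}h$ for $h\in W^{1,r}$, whence

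$$
\|QDh\|_r\le C\|\operatorname{div}h\|_r.\tag{11}
$$

*Proof of (i).* Let $\rho\in\mathcal R$ and $v\in Y_\rho$. The hypothesis implies $\|\nu(\rho)^{-1/p}\|_m\le Cm$ for all $m\ge1$. By Hölder's inequality, $\|Dv\|_{p(1-\varepsilon)}\le C/\varepsilon$ for small $\varepsilon>0$. Set $Z_\varepsilon=|Dv|^{-\varepsilon}Dv\in L^p$. Since $QDv=0$, (A4) gives

$$
\|QZ_\varepsilon\|_p\le C\varepsilon\|Dv\|_{p(1-\varepsilon)}^{1-\varepsilon}\le C.
$$

We also have $|Z_\varepsilon|\le1+|Dv|$. So the fields $LZ_\varepsilon\in V^p$, whose strain is $Z_\varepsilon-QZ_\varepsilon$, are bounded in $H_\rho$. By dominated convergence, they tend to $LDv=v$ in $V^\beta$. Reflexivity gives $v\in H_\rho$. ∎

For (ii), let $\mathcal S(\rho)$ be the set of solutions of (4) in $Y_\rho$. The next lemma adapts ideas from the decomposition lemma of [FMP] and the div-curl lemmas of [CDM] and [BBS].

**Lemma 8.** *Let $\rho_n\in\mathcal R$ converge to $\rho$ in $L^q$. Let $v_n\in\mathcal V$ satisfy $A_{\rho_n}(v_n)-\inf_{\mathcal V}A_{\rho_n}\to0$ and $v_n\rightharpoonup v$ in $V^\beta$. Then $v\in\mathcal S(\rho)$.*

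*Proof.* Set $a_n=\nu(\rho_n)$, $a=\nu(\rho)$ and $w_n=v_n-v$. The sequence $a_n|Dv_n|^p$ is bounded in $L^1$, and $v\in Y_\rho$ by lower semicontinuity, as in Section 6.

By Egorov's theorem and (A5), after one extraction there are sets $E$, of measure arbitrarily close to $1$, on which $\inf a>0$, $a_n\to a$ uniformly, and $(a_n|Dv_n|^p)$ is equi-integrable. Fix such a set and put $Z_n=\mathbf 1_EDw_n$. Then $(|Z_n|^p)$ is equi-integrable and $Z_n\rightharpoonup0$ in $L^p$.

**STEP 1: $QZ_n\to0$ in $L^p$.** For a smooth function $\varphi$, we apply (11) to $h=\varphi w_n$. By Rellich's theorem,

$$
\|Q(\varphi Dw_n)\|_\beta\le C\|\nabla\varphi\|_\infty\|w_n\|_\beta\longrightarrow0.
$$

Fix $1<r<\beta$ and define $m$ by $1/r=1/\beta+1/m$. Then $\limsup\|QZ_n\|_r\le C\|\mathbf 1_E-\varphi\|_m$. As $\varphi$ is arbitrary, $QZ_n\to0$ in $L^r$.

Now split $Z_n$ according to whether $|Z_n|\le k$ or $|Z_n|>k$. The image under $Q$ of the first part is bounded in $L^{2p}$ for each $k$. The image of the second part tends to zero in $L^p$ as $k\to\infty$, uniformly in $n$. Thus $(|QZ_n|^p)$ is equi-integrable, and Vitali's theorem proves the claim.

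**STEP 2: convergence of the strains.** Since $\mathcal V$ is dense in $V^p$, we have $A_{\rho_n}(v_n)\le A_{\rho_n}(v_n-LZ_n)+o(1)$. Moreover, $LZ_n\rightharpoonup0$ in $V^p\subset L^{q'}$, so $\int\rho_ng\cdot LZ_n\to0$. Finally,

$$
D(v_n-LZ_n)=\mathbf 1_EDv+\mathbf 1_{E^c}Dv_n+QZ_n.
$$

By Step 1, the last term changes the energy by $o(1)$. The integrals over $E^c$ then cancel, and we are left with

$$
\limsup_n\int_Ea|Dv_n|^p\le\int_Ea|Dv|^p.
$$

By weak convergence and uniform convexity, $Dv_n\to Dv$ in $L^p(E,a\,dx)$. Letting $E$ vary, we get $Dv_n\to Dv$ in measure on $\mathbb T^d$.

**STEP 3: the equation.** For $\phi\in\mathcal V$, the functions $a_n(|Dv_n+D\phi|^p-|Dv_n|^p)$ are bounded in $L^{p'}$ and converge in measure, hence in $L^1$. We may therefore pass to the limit in $A_{\rho_n}(v_n+\phi)-A_{\rho_n}(v_n)\ge-o(1)$, which gives (6). ∎

*Proof of (ii).* Let $K(t)$ be the closed convex hull of $\mathcal S(\rho(t))$ in $L^\beta$. Fix $t$. By (7), (8), Rellich's theorem and Lemma 8, every subsequence of $(u_n(t))$ has a further subsequence converging in $L^\beta$ to an element of $\mathcal S(\rho(t))$. Thus $\operatorname{dist}(u_n(t),K(t))\to0$.

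For any $T$, Mazur's lemma provides convex combinations $\tilde u_n$ of $(u_k)_{k\ge n}$ that converge to $u$ in $L^\beta(]0,T[\times\mathbb T^d)$. After extraction, they converge in $L^\beta(\mathbb T^d)$ for almost every $t<T$. The distance to $K(t)$ is a convex function, so $\operatorname{dist}(\tilde u_n(t),K(t))\to0$. Hence $u(t)\in K(t)$. ∎

## 8. Appendix: Tools from Analysis

Throughout, $1<r<\infty$. Theorem 1 uses only (A1) on the torus and (A2).

**(A1) Korn's inequalities.** For mean-free fields on $\mathbb T^d$, we have $\|v\|_{W^{1,r}}\le C\|Dv\|_r$. On a bounded Lipschitz domain $\Omega$, we have $\|v\|_{W^{1,r}(\Omega)}\le C(\|Dv\|_{L^r(\Omega)}+\|v\|_{L^r(\Omega)})$.

**(A2) Maximal function** (see the appendix of [CD]). The Hardy-Littlewood operator $M$, acting on periodic functions, is bounded on $L^r(\mathbb T^d)$. For $v\in C^1(\mathbb R^d)$ and all $x,y$,

$$
|v(x)-v(y)|\le C_d|x-y|\big(M|\nabla v|(x)+M|\nabla v|(y)\big).
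$$

**(A3) Calderón-Zygmund theorem.** A Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from the origin is bounded on $L^r(\mathbb T^d)$.

**(A4) Iwaniec-Sbordone estimate** [IS]. Let $T$ be a linear operator on vector-valued functions that is bounded on every $L^r$, and let $1<p<\infty$. There are $C,\varepsilon_0>0$ such that, if $0<\varepsilon<\varepsilon_0$, $f\in L^{p(1-\varepsilon)}$ and $Tf=0$, then

$$
\big\|T(|f|^{-\varepsilon}f)\big\|_p\le C\varepsilon\|f\|_{p(1-\varepsilon)}^{1-\varepsilon}.
$$

**(A5) Biting lemma** [BM]. For every bounded sequence in $L^1(\mathbb T^d)$, there are a subsequence and measurable sets $E_j$ with $|E_j|\to1$ such that the subsequence is equi-integrable on each $E_j$.
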